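\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{Maximal triangulations of irregular and twisted prisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Develin showed that a maximal triangulation of the regular $n$-prism has $\lceil\frac{n^2+6n-16}{4}\rceil$ tetrahedra. We prove that every realization of the $n$-prism which is not projectively regular has a strictly larger triangulation. We also show that when one cap of the regular prism is rotated by an angle which is not a multiple of $\frac{\pi}{n}$, the maximum for the convex hull is exactly $\lfloor\frac{n^2+12n-24}{4}\rfloor$. For two arbitrary parallel caps we show that the maximum is NP-hard to compute, which settles the complexity of maximal triangulations of convex $3$-polytopes.
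\end{abstract}

\maketitle

\section{Introduction}

De~Loera, Santos, and Takeuchi~\cite{DST} found that the smallest triangulation of an $n$-prism has the same size in every realization, while the largest does not. For prisms with parallel side edges they placed the maximum between $\lceil\frac{n^2+6n-16}{4}\rceil$ and $\frac{n^2+n-6}{2}$. Confirming two of their conjectures, Develin~\cite{Dev} proved that the maximum is $\lceil\frac{n^2+6n-16}{4}\rceil$ for the regular $n$-prism and $\lfloor\frac{n^2+8n-16}{4}\rfloor$ for the regular $n$-antiprism. Throughout, triangulations use no new vertices.

We go beyond these two polytopes in three steps. First, Develin's value is a lower bound for the maximum in \emph{every} realization of the $n$-prism, and equality holds only for the projective images of the regular one (Theorem~\ref{rigid}). Second, the prism and the antiprism belong to a family obtained by rotating one cap, and we determine the maximum at all the remaining angles: it is $\lfloor\frac{n^2+12n-24}{4}\rfloor$ (Theorem~\ref{twist}). Third, one would like a formula for any two parallel convex polygons. Unless $\mathrm P=\mathrm{NP}$ there is no efficiently computable one, because the problem is NP-complete (Theorem~\ref{hard}).

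Below, De~Loera, and Richter-Gebert~\cite{BDR} proved that finding a \emph{minimal} triangulation of a convex $3$-polytope is NP-hard. Theorem~\ref{hard} answers the corresponding question for maximal triangulations, recorded as open in~\cite{OR}. Our hard instances are not combinatorial prisms, and we leave open the complexity for that smaller class.

We borrow the description of links as monotone paths, and the use of flat tetrahedra, from~\cite{DST}. The last construction in the proof of Theorem~\ref{rigid} generalizes their seven-tetrahedron triangulation of a perturbed cube. Step~2 in the proof of Theorem~\ref{twist} adapts Develin's telescoping argument.

\section{Main Proofs}

Let $P$ and $Q$ be convex polygons in $\mathbb R^2$ with $m$ and $n$ vertices, and let $C(P,Q)$ be the convex hull of $P\times\{1\}$ and $Q\times\{0\}$. A {\bf chord} joins two vertices of the same polygon; boundary edges count as chords. We also regard an oriented chord as a vector, and a bar denotes the reverse of a chord or a path. A {\bf lateral edge} joins a vertex of $P$ to a vertex of $Q$.

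A triangulation of $C(P,Q)$ triangulates both polygons. It therefore has $m+n-4$ tetrahedra joining a triangle in one polygon to a vertex of the other, the {\bf apex} of that triangle. Each remaining tetrahedron joins a chord $e$ of $P$ to a chord $f$ of $Q$, and is called {\bf mixed}. Let $\mu(P,Q)$ be the largest possible number of mixed tetrahedra.

Slicing at half height gives a tiling of the Minkowski sum $P+Q$; this is the Cayley trick~\cite{HRS}. The tiles are translated triangles of $P$ and $Q$, and one parallelogram $e+f$ for each mixed tetrahedron. The vertices of the tiling are the lateral edges, so Euler's formula gives
\begin{equation}\label{euler}
\#\{\text{lateral edges}\}=\#\{\text{mixed tetrahedra}\}+m+n-1.
\end{equation}

The {\bf link} of a chord $e$ of $P$ consists of the chords $f$ joined to it. If $e$ is a side of the triangle $t$, its link is a path in $Q$ which starts at the apex of $t$ and is strictly increasing in the direction of the normal of $e$ pointing out of $t$. The path ends at the apex of the triangle on the other side of $e$. If there is no such triangle, it ends at a vertex of $Q$ extreme in that direction.

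To construct triangulations we use {\bf walks}. These are sequences of pairs $(a,b)$ of vertices of $P$ and $Q$, in which each step moves one of the two entries along a chord. The counterclockwise boundary of a tile is a closed walk. So is the {\bf boundary walk} of $P+Q$, which runs through the counterclockwise edges of $P$ and $Q$ in order of direction, with ties broken arbitrarily.

\begin{lem}\label{crit}
Suppose the counterclockwise boundaries of a finite family of tiles add up to a boundary walk, where each step cancels its reverse. Then the corresponding tetrahedra triangulate $C(P,Q)$.
\end{lem}

\begin{proof}
Comparing winding numbers in a horizontal slice shows that a generic point of $C(P,Q)$ lies in exactly one tetrahedron. Steps correspond to triangular faces. By the cancellation, each such face not on the boundary of $C(P,Q)$ is shared by two tetrahedra on opposite sides of it. These two properties characterize triangulations \cite[Section 4.5]{DRS}.
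\end{proof}

We record a closed walk by its cyclic word of oriented chords, and allow the following moves.
\begin{itemize}
\item \emph{Swap}: replace $gh$ by $hg$, where $g,h$ are chords of different polygons and $\det(g,h)>0$.
\item \emph{Merge}: replace two consecutive chords of one polygon, making a left turn, by their sum.
\item \emph{Reroute}: replace a counterclockwise boundary arc of one polygon by a simple path of chords with the same ends.
\item \emph{Cancel}: delete $g\bar g$.
\end{itemize}
A swap subtracts the boundary of a parallelogram, and a merge that of a triangle. Rerouting subtracts the boundaries of the triangles between the arc and the path, in a triangulation of the polygon containing the path. By Lemma~\ref{crit}, if a boundary walk can be reduced to the empty word by moves which include $s$ swaps, then $\mu(P,Q)\ge s$.

\subsection*{Irregular prisms}

\begin{thm}\label{rigid}
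Every polytope combinatorially equivalent to the $n$-prism has a triangulation with at least $\lceil\frac{n^2+6n-16}{4}\rceil$ tetrahedra. It has no larger triangulation if and only if it is projectively equivalent to the regular $n$-prism.
\end{thm}

\begin{proof}
Projective equivalence preserves triangulations, so the ``if'' part is Develin's theorem.

Let $\ell_1,\ell_2$ be affine functions which are nonnegative on the polytope and define its two caps. The plane $\ell_1+\ell_2=0$ misses the polytope, and sending it to infinity makes the caps parallel. So we may assume the polytope is $C(P,Q)$, where the counterclockwise edges $e_i=a_ia_{i+1}$ of $P$ and $f_i=b_ib_{i+1}$ of $Q$ have the same direction for each $i$. Put $\mu_0=\lfloor (n-1)^2/4\rfloor$, so that the number in the statement is $\mu_0+2n-4$. We must show that $\mu(P,Q)\ge\mu_0$, and that equality forces $P$ and $Q$ to be homothetic and affinely regular. In that case $C(P,Q)$ is projectively a regular prism.

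\emph{The lower bound.} Choose any edge of $Q$, and number the vertices so that this edge is $f_k$ and $b_0$ is a vertex farthest from its line. Let $h$ be the number of lines parallel to $f_k$ which contain a vertex of $Q$. Start from the boundary walk
\[
(e_0f_0\cdots e_{k-1}f_{k-1})\,e_kf_k\,(f_{k+1}e_{k+1}\cdots f_{n-1}e_{n-1}).
\]
Within each bracket the directions span an angle less than $\pi$. So $\binom k2+\binom{n-1-k}2$ swaps produce
\[
(e_0\cdots e_{k-1})(f_0\cdots f_{k-1})\,e_k\,(f_k\cdots f_{n-1})(e_{k+1}\cdots e_{n-1}).
\]
Let $\gamma$ be a path from $b_0$ to $b_k$ visiting one vertex on each of the $h$ lines, in order. Reroute the two arcs of $Q$ to $\gamma$ and $\bar\gamma$, swap $e_k$ with all $h-1$ chords of $\gamma$, and cancel $\gamma\bar\gamma$. Only the boundary of $P$ remains, and we remove it by rerouting and cancelling. Since $h\ge\lceil n/2\rceil$, we obtain
\begin{equation}\label{lower}
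\mu(P,Q)\ge\binom k2+\binom{n-1-k}2+h-1\ge\Big\lfloor\frac{(n-2)^2}4\Big\rfloor+\Big\lceil\frac n2\Big\rceil-1=\mu_0.
\end{equation}

\emph{Consequences of equality.} Suppose that $\mu(P,Q)=\mu_0$. The case $n=3$ is trivial, so let $n\ge4$. Equality in (\ref{lower}) must hold for every choice made above. If $n$ is even, each of the $h$ lines then contains two vertices. If $n$ is odd, then $k=(n-1)/2$ for every choice of $b_0$, so the farthest vertex is unique and every other line contains two vertices. In both cases
\[
b_{k-t}b_{k+1+t}\parallel f_k\qquad\text{for all $k$ and all }0\le t<\lfloor n/2\rfloor,
\]
and by symmetry the same holds in $P$.

Taking $t=1$ gives $f_{k-1}+f_{k+1}=\lambda_kf_k$ for some scalars $\lambda_k$. For $n\ge5$ the vector $f_{k-2}+f_{k+2}$ is also a multiple of $f_k$. This follows from $t=2$, or from $\sum f_i=0$ if $n=5$. Modulo $f_k$, that vector equals $(\lambda_{k-1}-\lambda_{k+1})f_{k-1}$, so $\lambda_{k-1}=\lambda_{k+1}$.

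Hence a single linear map sends $f_k$ to $f_{k+2}$ for all $k$. It has finite order and preserves orientation, so after a linear change of coordinates it is a rotation. For odd $n$ this makes $Q$ regular. For even $n\ge6$, two consecutive exterior angles of $Q$ add up to $4\pi/n<\pi$. They have the same sine, because $\det(f_{k-1},f_k)=\det(f_k,f_{k+1})$ and $|f_{k-1}|=|f_{k+1}|$, and so they are equal. For $n=4$, the polygon $Q$ is a parallelogram, and we choose coordinates making it a rectangle.

In every case $Q$, and therefore also $P$, is now equiangular. The condition for $t=1$ then says that alternate edges of each polygon have equal length. This completes the proof for odd $n$.

\emph{Even $n$.} Each polygon is now inscribed in a circle. Measure angles about its center in units of $2\pi/n$. Then $a_j$ lies at angle $j+(-1)^j\alpha$ and $b_j$ at angle $j+(-1)^j\beta$, where $|\alpha|,|\beta|<\frac12$. We cut the boundary walk into two words $W_1,W_2$, in two different ways.
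\begin{enumerate}
\item[(i)] Let $k$ be the even element of $\{\frac n2-1,\frac n2\}$. The word $W_1$ contains $e_i$ and $f_i$ for $0\le i<k$. Put $r_1=k$ and $F=b_0b_k$.
\item[(ii)] For $n\ge6$, let $k$ be the even element of $\{\frac n2-2,\frac n2-1\}$. The word $W_1$ contains $e_i$ for $0\le i<k$ and $f_j$ for $-1\le j\le k$. Put $r_1=k+1$ and $F=b_{-1}b_{k+1}$.
\end{enumerate}
In both cases put $r_2=n-r_1$ and $E=a_0a_k$.

To move the $f$'s of $W_\nu$ in front of its $e$'s, we break the ties in that order and swap $e_i$ with $f_j$ for all $i<j$. These pairs $(i,j)$ are exactly the $\binom{r_\nu}2$ pairs from a set of $r_\nu$ consecutive indices. If $r_\nu\le n/2$, all the swaps are allowed. If $r_\nu=n/2+1$, only the swap of the first $e$ with the last $f$ is forbidden. In that case we postpone the swaps of the last $f$ with the first two $e$'s, merge these two $e$'s, and perform one swap instead of two. The same counts apply to moving the $e$'s in front.

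After merging, $W_1$ becomes our choice of $EF$ or $FE$, and $W_2$ becomes our choice of $\bar E\bar F$ or $\bar F\bar E$. The number of swaps used is
\[
2\binom{n/2}2\qquad\text{or}\qquad\binom{n/2-1}2+\binom{n/2+1}2-1,
\]
and both equal $\mu_0$. If $E$ and $F$ were not parallel, we could choose $EF\bar E\bar F$ or $FE\bar F\bar E$ according to the sign of $\det(E,F)$, and finish with one more swap. So $E\parallel F$.

The normal of $E$ is at angle $k/2+\alpha$. That of $F$ is at angle $k/2+\beta$ in (i) and $k/2-\beta$ in (ii). Thus $\alpha=\beta$, which suffices for $n=4$. For $n\ge6$ we also get $\alpha=-\beta$, so both polygons are regular.
\end{proof}

\subsection*{Twisted prisms}

\begin{thm}\label{twist}
Let $P$ be a regular $n$-gon, and let $Q$ be its rotation through an angle which is not an integer multiple of $\frac\pi n$. Then a maximal triangulation of $C(P,Q)$ has exactly $\lfloor\frac{n^2+12n-24}{4}\rfloor$ tetrahedra.
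\end{thm}

\begin{proof}
We again measure angles in units of $2\pi/n$. By symmetry we may place $a_j$ at angle $j$ and $b_j$ at angle $j+\varphi$ on the unit circle, with $0<\varphi<\frac12$. The claim is that $\mu(P,Q)=\lfloor n^2/4\rfloor+n-2$.

\emph{The construction.} Write $e_i=a_ia_{i+1}$ and $f_i=b_ib_{i+1}$, so that the boundary walk is $e_0f_0e_1f_1\cdots$. Put $k=\lfloor n/2\rfloor$, $e=e_0$ and $f=f_k$. Swap $e_i$ with $f_j$ for $1\le i\le j<k$, and swap $f_j$ with $e_i$ for $k<j<i<n$. These $\binom k2+\binom{n-k-1}2=\lfloor(n-2)^2/4\rfloor$ swaps give
\[
e\,(f_0\cdots f_{k-1})(e_1\cdots e_k)\,f\,(e_{k+1}\cdots e_{n-1})(f_{k+1}\cdots f_{n-1}).
\]
Let $\gamma$ be the path through all vertices of $Q$ in increasing order of $\det(e,\cdot)$. Let $\delta$ be the path through all vertices of $P$ in increasing order of $\det(f,\cdot)$. They start at $b_0$ and $a_{k+1}$ respectively. For even $n$ they have the form $\gamma=\gamma'\bar f$ and $\delta=\delta'e$. For odd $n$ they have the form $\gamma=\gamma'f$ and $\delta=\delta'\bar e$. Reroute the four arcs to obtain
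\[
e\,(\gamma'\bar f)(\bar e\bar\delta')\,f\,(\delta')(\bar\gamma')\quad(n\text{ even}),\qquad
e\,(\gamma')(\bar\delta')\,f\,(\delta'\bar e)(\bar f\bar\gamma')\quad(n\text{ odd}).
\]
Swap $e$ past $\gamma'$ and $f$ past $\delta'$, using $2(n-2)$ swaps. After cancelling we have $e\bar f\bar ef$ or $ef\bar e\bar f$, and one more swap finishes. The total is $\lfloor(n-2)^2/4\rfloor+2n-3=\lfloor n^2/4\rfloor+n-2$.

\emph{Setting up the upper bound.} Let $K$ be a triangulation. By (\ref{euler}), we must show that $K$ has at most $\lfloor n^2/4\rfloor+3n-3$ lateral edges. For $0<\varphi<\frac12$ no chord of $P$ is parallel to a chord of $Q$, so the orientation of every quadruple of vertices is independent of $\varphi$. Hence $K$ is a triangulation for all these $\varphi$ \cite[Section 4.1]{DRS}.

Now let $\varphi$ tend to $\frac12$. All geometry below refers to the limit, which is the regular antiprism. We rename the bottom vertices $b_q$, where $q\in\mathbb Z+\frac12$ is the angle. The {\bf span} of a lateral edge $a_pb_q$ is the distance from $p$ to $q$ modulo $n$. The $2n$ edges of span $\frac12$ lie on the boundary, and all other lateral edges are interior.

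Call a tetrahedron of $K$ {\bf flat} if it degenerates in the limit. It then becomes a trapezoid, whose lateral edges are its two legs and its two diagonals. The plane of the trapezoid contains no other vertex. We need two facts.
\begin{enumerate}
\item[(F1)] If the relative interior of an edge $g$ of $K$ meets that of a flat tetrahedron $\sigma$, then $g$ is a diagonal of $\sigma$.
\item[(F2)] An interior lateral edge $g$ of $K$ is crossed by at most one other edge of $K$. If it is crossed, the two edges are the diagonals of a flat tetrahedron.
\end{enumerate}
For (F1), a plane weakly separates $g$ from $\sigma$ for each $\varphi<\frac12$, and hence also in the limit. Such a plane must contain both $g$ and $\sigma$.

For (F2), suppose that $g'$ crosses $g$ at $z$ and that $g$ is not a diagonal of a flat tetrahedron. Then $z$ lies on none of the triangles bounding the star of $g$. For $\varphi$ near $\frac12$, a fixed small ball about $z$ misses these triangles and meets $g$, so it lies in the interior of the star. But it also meets $g'$, which is impossible. Thus $g$ is a diagonal of a flat tetrahedron, and by (F1) only the other diagonal can cross it.

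Let $N_d$ be the number of lateral edges of $K$ with span $d$. For odd $n$, all edges of span $n/2$ pass through the center, so $N_{n/2}\le2$. For $\frac32\le d<\frac n2$ we aim at the bound
\begin{equation}\label{level}
N_d\le n-2d+4.
\end{equation}
Adding these bounds to $N_{1/2}=2n$ gives exactly $\lfloor n^2/4\rfloor+3n-3$, for either parity of $n$. We prove (\ref{level}) for $d\ge\frac52$ in Steps 1 and 2. In Step 3 we show that any excess at $d=\frac32$ is made up at $d=\frac52$.

Fix $d$ with $\frac32\le d<\frac n2$, put $D=2d$, and define subsets of $\mathbb Z/n$ by
\[
A=\{p: a_pb_{p+d}\in K\},\qquad B=\{p: a_pb_{p-d}\in K\}.
\]
Suppose that $p\in A$ and $p+i\in B$ with $0<i<D$. The vectors $a_{p+i}-a_p$ and $b_{p+d}-b_{p+i-d}$ have the same direction, so the two lateral edges cross. We call $p$ and $p+i$ {\bf partners}. By (F2), each element of $A$ or of $B$ has at most one partner in the other set.

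\emph{Step 1: both $A$ and $B$ are nonempty.} The elements of $A$ cut the circle into gaps. Give a gap of length $g$ the weight $\min(g,D-1)-1$. Let $w$ be the total weight, and let $c$ be the number of pairs of partners. The set $A+\{1,\dots,D-1\}$ has $|A|+w$ elements, and exactly $c$ of them are in $B$. Therefore
\begin{equation}\label{gaps}
N_d=|A|+|B|\le n-w+c.
\end{equation}
If $p\in A$ has partner $p+i$, the gap before $p$ has length at least $D-i$, and the gap after $p$ has length at least $i$. Their weights add up to at least $D-2$. It follows that $w\ge(D-2)c/2$.

We also have $w\ge D-2$. If $c\ge1$ and $|A|\ge2$, this follows from the two gaps just considered. If $|A|=1$ or $c=0$, some gap has length at least $D$. For $D\ge5$, the two estimates of $w$ together with (\ref{gaps}) give (\ref{level}).

\emph{Step 2: one of the sets is empty.} The argument is symmetric under reflection, so assume that $B$ is empty. We show that $|A|\le n-D+2$. Call $a_p$ and $b_q$ {\bf near} if $a_pb_q$ has span less than $d$.

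Suppose first that some flat tetrahedron has legs of span less than $d$ and diagonals of span at least $d$. The diagonals cannot have span exactly $d$, since $B$ is empty. Measure angles from the symmetry plane of the trapezoid, so that its top vertices are at $\pm h$ and its bottom vertices at $\pm h'$, with $h,h'>0$ and $h+h'\le n/2$. Then $|h-h'|<d<h+h'$. The open arcs $(h'-d,h)$ and $(-h'-d,-h)$ contain $D-2$ top vertices $a_p$ in all. For each of them, $a_p$ and $b_{p+d}$ lie on opposite sides of the plane of the trapezoid.

At height $s\in(0,1)$, a segment of span $d$ has squared distance $1-2s(1-s)(1-\cos\frac{2\pi d}n)$ from the axis of the antiprism. This decreases with $d$. So $a_pb_{p+d}$ meets the plane at a point closer to the axis than the two legs are at that height, and this point lies inside the trapezoid. By (F1), none of these $D-2$ values of $p$ is in $A$.

Now suppose that there is no such flat tetrahedron. Choose any triangle in the triangulation of $P$ as a root. Each chord $e$ of this triangulation cuts off an arc $X_e$ of the circle on the side away from the root. Let $F_e(q)$ be the length of the intersection of $X_e$ with the \emph{window}, the arc of length $D-1$ centered at $q$. A top vertex is near $b_q$ exactly when it lies in the window, and it is never an end of the window. Modulo $1$, the value $F_e(q)$ is half the number of ends of $e$ near $b_q$.

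The value $F_e(q)$ depends only on the distance $y\in[0,n/2]$ from $q$ to the midpoint of $X_e$. Its derivative in $y$ is $-1$ when exactly one end of $e$ lies in the window, and is $0$ otherwise. Traverse the link of $e$ away from the root. Each step strictly decreases $y$, except that a step through a flat tetrahedron leaves $y$ fixed.

We claim that each step increases $F_e$ by at least half the number of ends of $e$ whose status, near or not near, changes. A flat step exchanges legs and diagonals. Legs never have larger span than diagonals, so by our assumption such a step changes no status. Consider any other step in which a status changes. For $0<y<n/2$ the two ends of $e$ are at different distances from the center of the window. Hence $y$ passes through an interval on which exactly one end lies in the window, and $F_e$ strictly increases. The increase is in $\frac12+\mathbb Z$ if one status changes, and in $\mathbb Z$ if both do. This proves the claim.

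The total increase over all links telescopes, because at the apex of each non-root triangle the value for the side facing the root is the sum of the values for the other two. The three values at the root add up to $D-1$. The link of each boundary edge ends with value $1$. So the total increase is $n-D+1$.

Finally, the links of the chords at $a_p$, taken in order around $a_p$, join into a walk in $Q$ from $b_{p-1/2}$ to $b_{p+1/2}$. If $p\in A$, this walk visits $b_{p+d}$, since the tiles around the interior vertex $a_p+b_{p+d}$ cannot all lie in $a_p+Q$. The status of $a_p$ therefore changes at least twice. Hence $|A|\le n-D+1$.

\emph{Step 3: span $\frac32$.} Let $D=3$. We may assume that $A$ is nonempty, since otherwise $N_{3/2}\le n$. A gap now has weight $1$ if its length is at least $2$, and weight $0$ otherwise. Let $p\in A$ charge the gap before it if its partner is $p+1$, and the gap after it if its partner is $p+2$. Every charged gap has weight $1$. Let $S$ consist of the residues $p+1$, for the gaps $(p,p')$ which are charged twice. Then (\ref{gaps}) gives
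\[
N_{3/2}\le n+|S|.
\]
This proves (\ref{level}) if $|S|\le1$, so suppose that $|S|\ge2$.

For a gap $(p,p')$ charged twice, (F2) provides the flat tetrahedra
\[
a_pa_{p+2}b_{p+1/2}b_{p+3/2}\qquad\text{and}\qquad a_{p'}a_{p'+1}b_{p'-1/2}b_{p'+3/2}.
\]
All sides of these trapezoids lie on the boundary of the antiprism, so each is a full planar section. They cut off the single vertices $a_{p+1}$ and $b_{p'+1/2}$ respectively. By (F1), these two vertices lie on no lateral edge of span greater than $\frac12$.

We have $p'\ge p+2$, and the next twice-charged gap cannot start at $p'$, whose partner is $p'+1$. So the elements of $S$ are at least $3$ apart, and $n\ge6$. Moreover, if $t$ and $t+3$ are both in $S$, then $p'=t+1$ and $b_{t+3/2}$ is cut off.

We show that $N_{5/2}\le n-|S|$. This gives $N_{3/2}+N_{5/2}\le2n$, which is the sum of the two bounds in (\ref{level}), and so completes the proof.

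From now on $A$ and $B$ refer to $d=\frac52$. Both are disjoint from $S$. Call a residue \emph{double} if it is in $A\cap B$, and \emph{free} if it is outside $A\cup B\cup S$. It suffices to find at least as many free residues as double ones. We use the following observation.
\begin{enumerate}
\item[($*$)] The four residues preceding any $q\in B$ include at most one element of $A$ and at most one element of $S$.
\end{enumerate}
The first assertion follows from (F2). For the second, two elements of $S$ would have to be $q-4$ and $q-1$. Then $b_{q-5/2}$ would be cut off, contradicting $q\in B$.

Let $p$ be double, and let $p_1<p_2$ be the next two elements of $B$, regarded as a periodic subset of $\mathbb Z$. By ($*$), the open interval $(p,p_1)$ contains at least two free residues if $p_1-p\ge4$, and at least one if $p_1-p=3$.

Suppose that it contains none. Then either $p_1=p+1$, or else $p_1=p+2$ and $p+1\in S$. Also $p_2\ge p+5$, since $p$ has only one partner. We claim that $(p_1,p_2)$ contains a free residue, and contains two if $p_1$ is double. If $p_2-p_1\ge4$, this follows from ($*$). Otherwise $p_2=p+5$, $p_1=p+2$ and $p+1\in S$. By ($*$), neither $p+3$ nor $p+4$ is in $S$, at most one of them is in $A$, and neither is in $A$ if $p_1$ is. This proves the claim.

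Assign to each double $p$ a free residue in $(p,p_1)$ if there is one, and in $(p_1,p_2)$ otherwise. By the claim, this can be done injectively.
\end{proof}

\subsection*{Arbitrary caps}

\begin{thm}\label{hard}
Given convex polygons $P,Q$ with rational vertices and an integer $M$, it is NP-complete to decide whether $C(P,Q)$ has a triangulation with at least $M$ tetrahedra.
\end{thm}

The reduction passes through a planar problem.

\begin{defn}
A {\bf board} is a rectangle $[0,W]\times[0,H]$ together with finitely many vertical lines ({\bf columns}) and horizontal lines ({\bf rows}) through its interior. Lines may coincide. Each column has an even positive integer as its {\bf type}, and each row an odd one. A column and a row {\bf conflict} if the column has the larger type. A {\bf solution} chooses a segment in the rectangle, possibly a point, on each line, so that segments on conflicting lines have no point interior to both. Its {\bf value} is the total length of the segments.
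\end{defn}

\begin{lem}\label{board}
Take a board with $W,H$ even and with $k$ distinct lines, all at even integer positions. In time polynomial in $W$, $H$ and the largest type, one can construct polygons $P,Q$ with the following properties.
\begin{enumerate}
\item[(a)] If there is a solution of value $L$ whose segments have positive length and end at odd coordinates along their lines, then $\mu(P,Q)\ge WH+L$.
\item[(b)] There is a solution of value at least $\mu(P,Q)-WH-k^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varepsilon>0$ be small, and put $\omega(x)=\varepsilon x(W-x)$. The polygon $P$ has vertices $a_x=(x,-\omega(x))$ for $x=0,1,\dots,W$. For each column, at position $c$ and of type $s$, it has one more vertex $a_c^+$. This is the point of the curve $y=\omega(x)$ with abscissa $c+2\omega(c)/s$. Put $X(a_x)=x$ and $X(a_c^+)=c$.

Define $Q$, its vertices $b_y$ and $b_r^+$, and the function $Y$ in the same way from the rows, exchanging the two coordinates and replacing each type by its reciprocal. Call the chords $e_c=a_ca_c^+$ and $f_r=b_rb_r^+$ \emph{special}, and all other chords \emph{ordinary}. Orient the chords of $P$ to the right and those of $Q$ upward.

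As $\varepsilon\to0$, the ordinary chords of $P$ become horizontal and those of $Q$ become vertical. The slope of each special chord tends to the type of its line. Thus, for an inverse-polynomial $\varepsilon$, each vertex is within $\frac1{10}$ of $(X,0)$ or $(0,Y)$ respectively, and
\begin{equation}\label{sign}
\det(e,f)<0\ \text{ if $e,f$ are special and their lines conflict},\qquad\det(e,f)>0\ \text{ otherwise}.
\end{equation}

(a) We draw two plane graphs and overlay them, as in the usual picture of two intersecting tropical curves. Begin with the vertical lines $x=\frac12,\frac32,\dots,W-\frac12$, and label the regions they bound $a_0,\dots,a_W$. For a column $c$ with segment $[y_0,y_1]$, add the path
\[
(c+\tfrac12,y_0),\ (c,y_0),\ (c,y_1),\ (c-\tfrac12,y_1),
\]
and relabel the part of the strip above and to the right of it as $a_c^+$. Above height $H$, merge neighboring lines, two at a time, so as to close off every remaining region $a_x$ with $0<x<W$. At each branch point, the three labels in counterclockwise order form a counterclockwise triangle of $P$.

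Draw the transposed graph for $Q$ in the same plane. Each face of the overlay is labelled by a pair $(a,b)$. By the parity assumptions, the two graphs meet only where a vertical piece of the first crosses a horizontal piece of the second, and there are at least $WH+L$ such crossings. No crossing involves conflicting segments. So by (\ref{sign}), the four labels around a crossing trace a parallelogram tile counterclockwise. The three labels around a branch point trace a triangular tile counterclockwise.

In the sum of the boundaries of these tiles, the two ends of each bounded edge of the overlay make opposite contributions. The unbounded edges contribute the boundary walk. Now apply Lemma~\ref{crit}.

(b) Take a triangulation with $\mu(P,Q)$ mixed tetrahedra. The map $(a,b)\mapsto(X(a),Y(b))$ sends the boundary walk once around the rectangle. By (\ref{sign}), it sends the boundary of a tile $e+f$ with $e,f$ ordinary to a loop of signed area at least $1$. It sends the boundary of every other tile to a loop of area $0$. So at most $WH$ mixed tetrahedra have two ordinary chords. At most $k^2$ have two special chords.

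If $e_c$ occurs in the triangulation, traverse its link in the direction of increasing $\det(e_c,\cdot)$. By (\ref{sign}), $Y$ increases by at least $1$ along each ordinary chord, and it is constant along special chords. Assign to column $c$ the segment between the first and last values of $Y$. If $e_c$ does not occur, assign a point. Treat the rows in the same way, traversing the link of $f_r$ in the direction of increasing $\det(\cdot,f_r)$. The total length of the segments is at least $\mu(P,Q)-WH-k^2$.

Suppose that the segments of a conflicting row $r$ and column $c$ have a common interior point. In $P+Q$, let $\Gamma_r$ be the link of $f_r$ translated by the midpoint of $f_r$, and let $\Gamma_c$ be the link of $e_c$ translated by the midpoint of $e_c$. These curves follow the two segments, rightward and upward, within distance $\frac15$. The segments extend at least $1$ beyond their crossing, so the signed intersection number of $\Gamma_r$ with $\Gamma_c$ is $+1$.

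On the other hand, the curves can meet only at the center of a tile $e_c+f_r$. Since $\det(e_c,f_r)<0$, their directions there are $-e_c$ and $-f_r$, so such a crossing has sign $-1$. This contradiction shows that the segments form a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}]
The problem is in NP, since a list of tetrahedra can be checked in polynomial time. We reduce from satisfiability of formulas in which each clause has only positive or only negative literals, which is NP-complete \cite[Problem LO2]{GJ}. Let the variables be $1,\dots,p$ and the clauses $1,\dots,q$. Put
\[
W=p(2q+3),\quad G=qW+1,\quad H=4G,\quad R=2Gp+qW+1,\quad\ell_j=2(q-j)+4.
\]
Divide $[0,W]$ into $p$ blocks of length $2q+3$, one for each variable. Offsets are measured from the left end of a block. The board has the following lines.
\begin{itemize}
\item For each variable, a \emph{selector} column of type $2q+2$, at offset $1$ in its block.
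\item For each variable $v$ and each $j$, a \emph{wall} column of type $2(q-j)+2$ in the block of $v$. It is at offset $\ell_j$ if $v$ occurs in clause $j$, and at offset $\ell_j-1$ otherwise.
\item A wall column of type $2q$ between any two consecutive blocks.
\item For each $j$, a \emph{clause row} of type $2(q-j)+1$. It is at height $3G$ if the clause is positive, and at height $G$ if it is negative.
\item $R$ \emph{middle rows} of type $2q+1$, at height $2G$.
\end{itemize}
Selectors conflict with all rows, and walls do not conflict with middle rows. Clause row $j$ conflicts with the walls between blocks and with the walls of index at most $j$. These walls cut it into pieces. The first piece in the block of each variable of the clause has length $\ell_j$, and every other piece has length at most $\ell_j-1$.

Let $u$ be the number of walls, and put
\[
L_0=4Gu+2Gp+RW+\sum_j\ell_j.
\]
A satisfying assignment gives a solution of value $L_0$, as follows. Take all walls and middle rows in full. Take the lower half of a selector if its variable is true, and the upper half otherwise. On clause row $j$, take the first piece in the block of a variable which satisfies the clause.

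Conversely, consider a solution of value greater than $L_0-1$. If some selector segment passed through height $2G$, every middle row would have length at most $W-1$. The value would then be at most $4Gu+4Gp+R(W-1)+qW\le L_0-1$. So each selector segment lies in one half of the board. Call its variable true if this is the lower half.

The clause rows contribute at most $qW$ in all. Hence each wall segment is longer than $3G$, and each selector segment is longer than $G$. So every wall segment passes through both heights $G$ and $3G$, and every selector segment passes through one of them.

It follows that the segment on clause row $j$ has length at most $\ell_j$, for every $j$. Since the value exceeds $L_0-1$, each of these segments has length greater than $\ell_j-1$. It therefore lies in the first piece of the block of a variable in the clause, and it passes through that variable's selector column. The selector segment must then lie in the other half of the board, so the clause is satisfied.

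It remains to meet the hypotheses of Lemma~\ref{board}. Let $k$ be the number of lines. Scale the board by $N=20k^2$, and move each line by at most $2k$, so that the lines occupy distinct even positions. Shortening every segment by $2k$ at each end, or to a point if it is too short, converts a solution before this move into a solution after it, and conversely. Let $P,Q$ be the polygons given by the lemma.

If the formula is satisfiable, shorten the segments of the scaled solution above by $2k+1$ at each end. Part (a) then gives
\[
\mu(P,Q)\ge N^2WH+NL_0-k(4k+2).
\]
If the formula is not satisfiable, part (b) gives
\[
\mu(P,Q)\le N^2WH+N(L_0-1)+5k^2,
\]
which is strictly smaller. All the parameters are polynomial in $p$ and $q$, and the number of tetrahedra which are not mixed is fixed by $P$ and $Q$. This completes the reduction.
\end{proof}

\end{document}
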